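\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\bI}{{\bf I}}
\newcommand{\ck}{{\cal K}}
\newcommand{\ep}{\epsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{The critical speed of large-scale synchronization systems with cancel-on-completion redundancy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $n$ particles on the line that advance by the cancel-on-completion mechanism, either freely or subject to a boundary moving at speed $v$. Stolyar showed that the speeds of the mean-field traveling waves fill an interval. He asked whether this interval is always a single point, whether the velocity of the free system converges as $n\to\infty$, and whether the queueing version has steady-state asymptotic independence at every load below $1$. We answer all three questions affirmatively, for arbitrary exchangeable job component sizes with finite mean. The finite mean cannot be dropped. We also prove that the waves are globally attracting, and that the free system is asymptotically independent in steady state if and only if the component sizes are non-lattice.
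\end{abstract}

\section{Introduction}

\subsection{Model introduction and motivation}

Consider $n$ particles on the real line. Each arriving job picks $d$ of them at random and gives each a random non-negative component size. A chosen particle tries to advance by its size, but does not advance beyond the $k$-th smallest of the $d$ attempted locations. This is the cancel-on-completion (c.o.c.) mechanism. Without boundaries, the system describes agents that synchronize their states, such as processors in a parallel simulation. With a left boundary moving at speed $v$, the distances to the boundary are the workloads of first-come-first-served servers of rate $v$, in a system where a job leaves once $k$ of its $d$ components are served. The model is due to Stolyar \cite{St22,St25}.

The total displacement caused by a job depends on the relative locations of the chosen particles. Hence no conservation law determines the velocity $v_n$ of the free system, or the capacity of the queueing system. Assuming finite second moments and non-degeneracy, \cite{St25} shows that the mean-field traveling wave speeds form an interval $[v_{min},v_{max}]$ that contains all limit points of $v_n$. Under the same kind of assumptions, it proves steady-state asymptotic independence (SSAI) in the queueing system for $v>v_{max}$. This covers the loads below some $\bar\rho\le1$. Section 9 of \cite{St25} asks whether the following properties always hold:
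\begin{itemize}
\item[(a)] $v_{min}=v_{max}$;
\item[(b)] SSAI holds for the full range of loads;
\item[(c)] $v_n$ converges to the wave speed.
\end{itemize}
Property (b) was already posed as an open problem in \cite{St22}.

\subsection{Paper contributions}

We prove (a)--(c). Besides the standing assumptions of \cite{St25}, which are finite mean sizes and non-triviality, we only require that some job class has $k<d$. Without such a class there is no wave.

\begin{itemize}
\item There is one critical speed $v_*$. The free system has a proper fixed point exactly at $v=v_*$, the left-regulated system exactly for $v>v_*$, and the right-regulated system exactly for $v<v_*$. Each is unique, and the left-regulated loads fill $(0,1)$ (Theorem~\ref{thm-fp}).
\item These fixed points attract all proper initial states (Theorem~\ref{thm-attr}).
\item We have $v_n\to v_*$, and SSAI holds in the regulated systems on the whole respective side of $v_*$ (Theorem~\ref{thm-reg}).
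\item The free system is stable for large $n$. It has SSAI if and only if the sizes are non-lattice. In the lattice case we identify the random limit (Theorem~\ref{thm-free}).
\item With infinite mean sizes there can be a continuum of wave speeds (Proposition~\ref{prop-inf}).
\end{itemize}

\subsection{Prior work}

The closest results are those of \cite{St25}, which extend \cite{St22}. There (a)--(c) are obtained under $D$-monotonicity, which holds for i.i.d.\ sizes with increasing hazard rate. Property (a) is also obtained when all subclasses of every job class are present \cite[Theorem 7.9]{St25}. The general theorems on SSAI and on $v_n$ \cite[Theorems 7.12, 7.15, 7.16]{St25} need second moments, and they exclude, for example, identical components. SSAI for the free system is defined there but not proved. Work-conserving cases are treated in \cite{ShSt}. Performance computations such as \cite{HBV} take SSAI as a hypothesis.

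Jonckheere and Shneer \cite{JS} construct waves for several pairwise mechanisms, including jumps capped at the partner's location. Their link to the finite systems assumes stationarity and propagation of chaos. In the model of \cite{BaSt} a particle jumps all the way to a partner ahead of it, and a continuum of speeds occurs. Proposition~\ref{prop-inf} is a version of that phenomenon.

We borrow several ideas. Approximating the free wave by finite frames, and proving tightness from the fact that lagging particles drift faster, come from \cite{St22,St25}. Squeezing a solution between perturbed waves is the method of Fife and McLeod \cite{FM} and Chen \cite{Chen}. The sliding method is from \cite{BN}. The link between velocity and stability is a form of the saturation rule \cite{BF}, and the appendix uses memory loss in the spirit of \cite{Mai}. In the bistable setting of \cite{FM,Chen}, a small vertical perturbation of a wave decays in the tails. Here every constant is an equilibrium, so it does not decay. The main new step, Lemma~\ref{lem-bar}, builds perturbed waves from a different source of stability: far tails drift toward the bulk.

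\subsection{Paper layout}

Sections~\ref{sec-not} and \ref{sec-model} give the notation and the model. Sections~\ref{sec-tools} and \ref{sec-ml} collect basic facts about the finite system and its mean-field limit. Section~\ref{sec-pre} states the two key estimates, and Section~\ref{sec-main} the main results. The remaining proofs are in Section~\ref{sec-proofs}, except for the stability of the free system, which is in Appendix~\ref{app}. Section~\ref{sec-disc} lists what remains open.

\section{Basic notation and terminology}\label{sec-not}

A {\em state} is a non-increasing right-continuous function $x:\R\to[0,1]$. It is {\em proper} if $x(-\infty)=1$ and $x(\infty)=0$, so that $x(w)=\mu_x(w,\infty)$ for a probability measure $\mu_x$. We write $Q_x(p)=\inf\{w:1-x(w)\ge p\}$ for its quantiles, $m(x)=Q_x(1/2)$ for its median, and $\hat x=x(\cdot+m(x))$. Let
\[
\ck(\ep,L)=\{x\text{ proper}:\ x(-L)\ge1-\ep,\ x(L)\le\ep\}.
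\]
The norm $\|\cdot\|$ is the supremum norm. Derivatives in the space variable are right derivatives. The $r$-th smallest coordinate of a vector $\xi$ is $\xi_{(r)}$. {\em Stable} means positive Harris recurrent.

\section{Model}\label{sec-model}

\subsection{Particle system}

There are finitely many job classes $j$. Class $j$ has integers $1\le k_j\le d_j$ and an exchangeable law $F_j$ on $[0,\infty)^{d_j}$. Its jobs arrive as a Poisson process of rate $n\sigma_j^n$, where $\sigma_j^n\to\sigma_j>0$. We omit $j$ when the class is clear, and set
\[
\bar d=\max_jd_j,\qquad \alpha=\sum_j\sigma_jd_j,\qquad e_n=1/n+\sum_j|\sigma_j^n-\sigma_j|.
\]
A job selects $d$ distinct particles uniformly at random and draws sizes $\xi\sim F_j$. Let $W^*$ be the $k$-th smallest of the values $W_l+\xi_l$ over the selected particles. A selected particle at $W_i$ moves to $\max\{W_i,\min\{W_i+\xi_i,W^*\}\}$. Equivalently, it advances by
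\begin{equation}\label{jump}
J_i=\min\{\xi_i,(U_i-W_i)^+\},
\end{equation}
where $U_i$ is the $k$-th smallest of $W_l+\xi_l$ over the {\em other} selected particles, and $U_i=\infty$ if $k=d$.

A system with speed $v>0$ and {\em frame} $[A,B]$ is confined at time $t$ to $[A+vt,B+vt]$. The left boundary pushes the particles it reaches, and a jump across the right boundary ends on that boundary. The {\em left-regulated}, {\em right-regulated} and {\em free} systems have frames $[0,\infty)$, $(-\infty,0]$ and $\R$. Let $x^n(t,w)$ be the fraction of particles to the right of $w$. Its {\em anchored} version is $X^n(t,w)=x^n(t,w+vt)$.

Stability and stationarity refer to the anchored process for regulated systems, and to the process modulo translations for the free system. We write $X^n(\infty)$ and $\hat x^n(\infty)$ for the stationary states. {\em SSAI} holds if the system is stable for large $n$ and its stationary state converges in probability to a fixed proper state. By exchangeability, any fixed number of particles are then asymptotically independent.

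\subsection{Assumptions on job component size distributions}

The following is in force everywhere except in Proposition~\ref{prop-inf}.

\begin{assumption}\label{ass}
(i) Every class has $0<\E\xi_1<\infty$. (ii) Some class has $\pr\{\xi_{(k)}>0\}>0$. (iii) Some class has $k<d$.
\end{assumption}

Parts (i) and (ii) form the standing Assumption 3.1 of \cite{St25}. If (ii) fails, a configuration with all particles at one point never moves. If (iii) fails, Lemma~\ref{lem-basic}(ii),(iii) show that there is no free wave. We fix $s_0>0$ with $\pr\{\xi_{(k)}\ge s_0\}>0$ for the class in (ii).

Let $\Gamma$ be the smallest closed subgroup of $\R$ that almost surely contains the sizes of all classes. In the {\em lattice} case $\Gamma=\ell\mathbb Z$ with $\ell>0$. In the {\em non-lattice} case $\Gamma=\R$, and we put $\ell=0$.

\section{Useful tools}\label{sec-tools}

The locations after a job are non-decreasing functions of the locations before it and of the sizes, and the update commutes with translations. We call this {\em monotonicity}. In particular, changing the sizes of a job by at most $s$ changes all later locations by at most $s$.

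Let $D_i^n$ be the mean rate at which jobs advance particle $i$ in a given configuration, ignoring boundaries.

\begin{lem}\label{lem-order}
If $W_i\le W_l$, then $D_i^n\ge D_l^n$.
\end{lem}

{\em Proof.} Pair each job that selects $i$ with the job obtained by interchanging the labels $i$ and $l$. The two have the same rate, and $U_i$ in the first is at least $U_l$ in the second. By \eqref{jump}, the first moves $i$ at least as far as the second moves $l$. $\Box$

Let $M^+(t)$ and $M^-(t)$ be the largest and smallest locations in the free system started with all particles at $0$.

\begin{lem}\label{lem-vn}
For each $n\ge\bar d$ there is a constant $v_n$ such that $M^\pm(t)/t\to v_n$ almost surely and in $L^1$. Hence every particle has velocity $v_n$, from every initial state. The same holds for any group of particles when the others are placed at $\pm\infty$.
\end{lem}

{\em Proof.} By monotonicity $M^+$ is subadditive and $M^-$ is superadditive. Kingman's theorem gives constant limits, and it remains to show that $\E[M^+(t)-M^-(t)]=o(t)$.

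Truncating all sizes at $K$ changes each location by at most the sum of the excesses, whose mean is $t\,o(1)$ as $K\to\infty$. For truncated sizes, resampling the jobs of one unit time interval changes $W_i(t)$ by at most $K$ times the number of old and new jobs in that interval. The Efron--Stein inequality gives ${\rm Var}\,W_i(t)=O(t)$. By symmetry, $\E W_i(t)$ does not depend on $i$, and the claim follows. $\Box$

We use Foster's criterion \cite[Theorem 11.3.4]{MT} in this form. Let $V\ge0$ and $T>0$. Suppose the expected increment of $V$ over time $T$ is bounded above, and is at most a negative constant when $V$ is large. Suppose also that the sublevel sets of $V$ are small for the $T$-skeleton. Then the process is stable.

\section{Mean-field limits}\label{sec-ml}

For a random quantity $Z$ attached to a job, put $\av Z=\sum_j\sigma_jd_j\E_jZ$. Let $q(p_2,\dots,p_d)$ be the probability that at least $d-k$ of $d-1$ independent events with probabilities $p_2,\dots,p_d$ occur. Arguments outside $[0,1]$ are replaced by the nearest endpoint. The function $q$ is non-decreasing and $1$-Lipschitz in each argument. We write $q(p)=q(p,\dots,p)$, and note that $q(p)\ge p^{\bar d}$ on $[0,1]$. For a bounded function $x$ define
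\[
\nabla x(w)=x(w-\xi_1)-x(w),\qquad q[x](w)=q\big(x(w-\xi_2),\dots,x(w-\xi_d)\big),\qquad h[x]=\av{\nabla x\ q[x]}.
\]
Also let $u(p)=\av{\xi_1q(p)}$.

Let $x$ be proper. Consider a particle at $y$ with size $\xi_1$, whose partners have independent locations with law $\mu_x$, and let $J$ be its jump. Given the sizes, its threshold $U$ exceeds $w$ with probability $q[x](w)$. Therefore the flux across $w$ and the drift at $y$ are
\begin{equation}\label{flux}
h[x](w)=\int\av{\bI\{y\le w<y+J\}}\mu_x(dy),\qquad D_x(y):=\av J=\av{\int_y^{y+\xi_1}q[x](w)\,dw}.
\end{equation}
The function $D_x$ is continuous and non-increasing, with limits $u(1)$ at $-\infty$ and $u(0)$ at $\infty$. It is Lipschitz in $x$ for $\|\cdot\|$. Moreover $\int h[x]\,dw\le u(1)$. Comparing sampling with and without replacement gives $D_i^n=D_{x^n}(W_i)+O(e_n)$, uniformly in the configuration.

For a state $x$ and a bounded function $y$,
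\begin{equation}\label{id}
h[y]-h[x]=\av{\nabla(y-x)\,q[y]}+\av{\nabla x\,(q[y]-q[x])}.
\end{equation}
Since $\nabla x\ge0$, the last term is non-negative if $y\ge x$ and non-positive if $y\le x$. With positive probability the class in Assumption~\ref{ass}(ii) has $\xi_1,\dots,\xi_{d-k+1}\ge s_0$. So there is $c_0>0$ such that, for every state,
\begin{equation}\label{low}
h[x](w)\ge c_0\,\big(x(w-s_0)-x(w)\big)\,x(w-s_0)^{\bar d}.
\end{equation}

\begin{definition}
A {\em mean-field limit} (ML) is a family of states $x(t,\cdot)$ with $x(t,w)=1$ for $w<A+vt$ and $x(t,w)=0$ for $w\ge B+vt$, such that the following holds for each $w$. On the time interval during which $w$ lies between the boundaries, $x(\cdot,w)$ is Lipschitz and $\partial_tx=h[x]$ almost everywhere. We write $X(t,w)=x(t,w+vt)$.
\end{definition}

By \cite[Proposition 5.2]{St25}, each initial state determines a unique ML, which is the limit of the particle systems. In particular, MLs are monotone in the initial state. We need a uniform version of this convergence.

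\begin{lem}\label{lem-approx}
For fixed $T$, we have $\E\|x^n(T)-x(T)\|\to0$ as $n\to\infty$ and $\|x^n(0)-x(0)\|\to0$, uniformly over deterministic initial states.
\end{lem}

{\em Proof.} While $w$ is between the boundaries, $x^n(t,w)$ has drift $h[x^n(t)](w)+O(e_n)$ and a martingale part of variance $O(T/n)$. At other times $x^n(t,w)=x(t,w)$. By \eqref{id} and Gronwall's inequality,
\[
\sup_w\E|x^n(T,w)-x(T,w)|\le C_T\big(\|x^n(0)-x(0)\|+n^{-1/2}+e_n\big).
\]
The same bound holds for left limits in $w$. Both functions are monotone, so their distance is at most $1/N$ plus their largest difference at the points $Q_{x(T)}(r/N)$, $0<r<N$, left limits included. $\Box$

\begin{lem}[Comparison]\label{lem-comp}
Let $x$ be an ML on $[0,T]$, and let $y(t,w)=\Phi(z)$, where $z=w-a-ct$, $c>0$ and $\Phi$ is bounded.

(i) Let $B=\infty$. Let $\Phi\ge1$ on $(-\infty,A')$ and let $\Phi$ be locally Lipschitz on $[A',\infty)$, where $A'+a+ct\ge A+vt$ for $t\le T$. Suppose that $x(0)\le y(0)$, and that $-c\Phi'(z)\ge h[\Phi](z)$ whenever $x(t,w)>y(t,w)$. Then $x\le y$.

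(ii) Let $A=-\infty$. Let $\Phi$ be locally Lipschitz with $\Phi\le0$ on $[B',\infty)$, where $B'+a+ct\le B+vt$ for $t\le T$. Suppose that $x(0)\ge y(0)$, and that $-c\Phi'(z)\le h[\Phi](z)$ whenever $x(t,w)<y(t,w)$. Then $x\ge y$.

Both statements remain true if hypotheses and conclusions are restricted to $w\in\Gamma$.
\end{lem}

{\em Proof.} (i) Let $N(t)$ be the supremum of $(x-y)^+$ up to time $t$. Fix $w$. On the initial time interval where $z\ge A'$, both functions are Lipschitz in $t$, and afterwards $y\ge1\ge x$. Where $x>y$, identity \eqref{id} gives $\partial_t(x-y)\le h[x]-h[y]\le\alpha\bar d\,N(t)$ almost everywhere. Hence $N(t)\le\alpha\bar d\int_0^tN$, and $N=0$. Part (ii) is the same with $(y-x)^+$. Finally, $h[x](w)$ involves only the values of $x$ on $w+\Gamma$. $\Box$

\begin{definition}
A {\em fixed point} (ML-FP) with speed $v>0$ and frame $[A,B]$ is a state $\phi$ that equals $1$ on $(-\infty,A)$, equals $0$ on $[B,\infty)$, is Lipschitz on $[A,\infty)$, and satisfies
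\begin{equation}\label{ode}
-v\phi'=h[\phi]\quad\text{on }[A,B).
\end{equation}
Then $\phi(w-vt)$ is an ML. We write $f=-\phi'$ and $G=1-\phi$. The {\em load} of a left-regulated ML-FP is $\phi(0)$.
\end{definition}

Since $h[\phi]$ is right-continuous, it makes no difference whether \eqref{ode} is required everywhere or almost everywhere. Dominated convergence gives two closure properties.

(C1) If an anchored ML is monotone in $t$, its limit is an ML-FP, possibly improper. To see this, let $t\to\infty$ in $X(t+s,w-vs)-X(t,w)=\int_0^sh[X(t+r)](w-vr)\,dr$, which holds for $A\le w-vs\le w\le B$.

(C2) Take a tight sequence of proper ML-FPs whose speeds tend to $v>0$ and whose frames tend to $[A,B]$, with $A<B$. It has a subsequence that converges, at every $w\ne A$, to a proper ML-FP with this speed and frame. Indeed, the functions are uniformly Lipschitz on their frames, and their fluxes converge almost everywhere.

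\begin{lem}\label{lem-basic}
Let $\phi$ be a proper ML-FP.

(i) On $[A,B)$ we have $0<\phi<1$ and $f\le\alpha G/v$, and $f$ is bounded away from $0$ on bounded subsets.

(ii) If $B=\infty$, then $v>u(0)$.

(iii) If $A=-\infty$, then $v<u(1)$, and $G(w)$ decays exponentially as $w\to-\infty$.
\end{lem}

{\em Proof.} (i) Clearly $h[\phi]\le\alpha G$. So if $G$ vanished at a point of the frame, it would vanish up to $B$, which is impossible. Suppose $\phi$ equals some $p<1$ on an interval inside the frame, and let $w_1=\inf\{w:\phi(w)\le p\}$. Then \eqref{low} gives $f>0$ just to the right of $w_1$, a contradiction. Thus $\phi$ is strictly decreasing on the frame, and \eqref{low} gives the lower bound on $f$.

(ii) For $w>A$ we have $v\phi(w)=\int_w^\infty h[\phi]\ge\av{q(0)\int_{w-\xi_1}^w\phi}$. If $u(0)>0$, the right side exceeds $u(0)\phi(w)$. If $u(0)=0$, there is nothing to prove.

(iii) For $w<B$ we have $vG(w)=\int_{-\infty}^wh[\phi]\le\av{\int_{w-\xi_1}^wG}<u(1)G(w)$. Now choose $\delta$ and $K$ with $v':=\av{q(1-\delta)\min\{\xi_1,K\}}>v$. When $G(w)\le\delta$, the same integration gives $vG(w)\ge v'G(w-K)$. $\Box$

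\begin{lem}\label{lem-touch}
Let $\phi_1\ge\phi_2$ be proper ML-FPs with speeds $v_1\le v_2$. Suppose $\Delta=\phi_1-\phi_2$ vanishes at a point $z$ that lies in both frames. Then $\Delta=0$ at all points to the right of $z$ that lie in both frames. If neither frame has a right boundary, then $\Delta$ is not positive throughout any interval $(z',z)$.
\end{lem}

{\em Proof.} By \eqref{id}, inside both frames,
\[
-v_1\Delta'(w)\ge h[\phi_1](w)-h[\phi_2](w)\ge\av{\Delta(w-\xi_1)\,q[\phi_1](w)}-\alpha\Delta(w).
\]
Gronwall's inequality gives the first claim. In the second case $q[\phi_1]>0$, so $\Delta(w-\xi_1)=0$ almost surely for each $w\ge z$. Integrating in $w$ gives $\int_{z-\xi_1}^z\Delta=0$ almost surely. $\Box$

\section{Preliminary results}\label{sec-pre}

The first estimate says that the particles stay together. It replaces the moment bounds of \cite{St22,St25}, which need second moments.

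\begin{lem}[Tightness]\label{lem-tight}
For each $\ep\in(0,1/2)$ there are $L$ and $n_0$ such that, for all speeds and frames:

(i) every proper ML-FP has $\hat\phi\in\ck(\ep,L)$;

(ii) for $n\ge n_0$ and every initial state, $\limsup_{t\to\infty}t^{-1}\int_0^t\pr\{\hat x^n(s)\notin\ck(\ep,L)\}\,ds\le\ep$. Hence $\pr\{\hat x^n\notin\ck(\ep,L)\}\le\ep$ in a stationary regime.
\end{lem}

The second estimate says that moving a mass of order $\ep$ to infinity changes the speed of a wave by only $O(\ep)$. In addition, it gives a margin in the tails that exceeds any prescribed multiple of $\ep$.

\begin{lem}[Barriers]\label{lem-bar}
Let $\phi$ be a proper free, left-regulated or right-regulated ML-FP with speed $v$. There are a constant $C>0$ and a locally Lipschitz, right-differentiable function $\chi:\R\to[1,3]$ with the following property. For every $M>0$ there is $R$ such that, for all small $\ep>0$, the functions $\Phi^\pm=\phi\pm\ep\chi$ satisfy
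\begin{equation}\label{bar}
\pm\big(-c\,(\Phi^\pm)'(z)-h[\Phi^\pm](z)\big)\ge0
\end{equation}
in each of two cases: $c=v\pm C\ep$ and $z\in[A,B)$; or $c=v\mp M\ep$, $z\in[A,B)$ and $|z|>R$.
\end{lem}

The proofs are in Sections~\ref{sec-tight} and \ref{sec-bar}. If $B=\infty$, fix a finite $A_\ep$ with $\Phi^+\ge1$ on $(-\infty,A_\ep)$. If $A=-\infty$, fix a finite $B_\ep$ with $\Phi^-\le0$ on $[B_\ep,\infty)$. For a regulated $\phi$ we take these numbers to be $0$.

\begin{cor}\label{cor-conf}
Let $\Phi^\pm$ be the barriers of a proper ML-FP $\phi$ with speed $v'$. Let $c^\pm=v'\pm C\ep$ and $L\ge0$.

(i) If $\phi$ is free and $x$ is a free ML with $x(0)\in\ck(\ep,L)$, then
\[
\Phi^-(w+L+B_\ep-c^-t)\le x(t,w)\le\Phi^+(w-L+A_\ep-c^+t).
\]

(ii) If $\phi$ has no right boundary, and $x$ is a left-regulated ML with speed $v>c^+$ and $x(0,L)\le\ep$, then $X(t,w)\le\Phi^+\big(w+A_\ep-(L-(v-c^+)t)^+\big)$.

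(iii) If $\phi$ has no left boundary, and $x$ is a right-regulated ML with speed $v<c^-$ and $x(0,-L)\ge1-\ep$, then $X(t,w)\ge\Phi^-\big(w+B_\ep+(L-(c^--v)t)^+\big)$.
\end{cor}

{\em Proof.} Since $\Phi^+\ge\ep$, the condition $x(0,L)\le\ep$ gives $x(0)\le\Phi^+(\cdot-a)$ for all $a\ge L-A_\ep$. Since $\Phi^-\le1-\ep$, the condition $x(0,-L)\ge1-\ep$ gives $x(0)\ge\Phi^-(\cdot-a)$ for all $a\le-L-B_\ep$. So (i) follows from Lemma~\ref{lem-comp}. For (ii), apply that lemma on $[0,t]$ with $c=c^+$ and $a=\max\{L,(v-c^+)t\}-A_\ep$. For (iii), use $c=c^-$ and $a=-\max\{L,(c^--v)t\}-B_\ep$. $\Box$

\section{Main results}\label{sec-main}

\begin{thm}\label{thm-fp}
There is a number $v_*\in(u(0),u(1))$ with the following properties.

(i) The free system has a proper ML-FP if and only if $v=v_*$. It is unique up to translation. We denote by $\phi_*$ the version with $\phi_*(0)=1/2$.

(ii) The left-regulated system has a proper ML-FP if and only if $v>v_*$. The right-regulated system has one if and only if $0<v<v_*$. In each case it is unique. We denote it by $\phi_v$; it is continuous in $v$ for $\|\cdot\|$.

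(iii) The load $\phi_v(0)$ decreases strictly from $1$ to $0$ as $v$ ranges over $(v_*,\infty)$. As $v\to v_*$ from either side, $\|\hat\phi_v-\phi_*\|\to0$.
\end{thm}

Theorem~\ref{thm-fp} also shows that Condition 6.5 of \cite{St25} always holds: for each $v$ and $p\in[0,1)$ there is at most one left-regulated ML-FP with $\phi(\infty)=p$. Indeed, $(\phi-p)/(1-p)$ is a proper ML-FP of the $(p,0)$-reduced system of \cite[Section 4.2]{St25}, and that system satisfies Assumption~\ref{ass}.

\begin{thm}\label{thm-attr}
Consider the free system, the left-regulated system with $v>v_*$, or the right-regulated system with $v<v_*$. For each $\eta>0$ and all small $\ep>0$, and for each $L$, there is $T$ such that every ML with $x(0)\in\ck(\ep,L)$ satisfies, for all $t\ge T$:

(i) $\inf_a\sup_{w\in\Gamma}|x(t,w)-\phi_*(w-a)|\le\eta$ in the free system;

(ii) $\|X(t)-\phi_v\|\le\eta$ in the regulated systems.
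\end{thm}

\begin{thm}\label{thm-reg}
(i) We have $\lim_{n\to\infty}v_n=v_*$.

(ii) The left-regulated system with $v>v_*$ and the right-regulated system with $v<v_*$ are stable for large $n$, and $\|X^n(\infty)-\phi_v\|\to0$ in probability. For $v$ strictly on the other side of $v_*$, each is unstable for large $n$.
\end{thm}

Theorems~\ref{thm-fp} and \ref{thm-reg} give (a), (b) and (c). As an example, take one class with $k=1<d$ and identical components of size $\xi$. Integrating \eqref{ode} shows that $v_*/\sigma$ is the mean of $\sum_i(\min_lW_l+\xi-W_i)^+$, for i.i.d.\ locations with the law of $\phi_*$. This mean exceeds $\E\xi$. So the capacity per server has a limit that is strictly below the capacity without redundancy. For exponential sizes, this strict inequality was raised as a question in \cite{AAJV}.

\begin{thm}\label{thm-free}
The free system is stable for all large $n$.

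(i) In the non-lattice case, $\|\hat x^n(\infty)-\phi_*\|\to0$ in probability. If the sizes have finite second moments, then $\phi_*$ has a finite mean, and the convergence also holds with centering at the mean, as in \cite[Definition 3.5]{St25}.

(ii) In the lattice case, let $\phi^\theta(w)=\phi_*(\ell\lfloor w/\ell\rfloor+\theta)$. Then $\hat x^n(\infty)$ converges in distribution to $\phi^\Theta$, where $\Theta$ is uniform on $[0,\ell]$. Hence SSAI fails under every centering.
\end{thm}

\begin{prop}\label{prop-inf}
Let $\zeta$ be any finite non-negative random variable with $\E\zeta=\infty$. Take two classes, each with $\sigma_j=1$. The first has $k=d=1$ and unit exponential sizes. The second has $k=1$, $d=2$, and sizes $\zeta$ and $0$ in random order. Then for every $v\ge4$ there is a proper free ML-FP, and every $\rho\in[1/2,1)$ is the load of a proper left-regulated ML-FP.
\end{prop}

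\section{Proofs}\label{sec-proofs}

\subsection{Proof of Lemma~\ref{lem-tight}}\label{sec-tight}

Define $\psi$ by $\psi(0)=0$ and $\psi'(z)=\max\{-1,\min\{1,z/L\}\}$. Then
\[
\psi(z+s)-\psi(z)\le\psi'(z)s+\varrho(|s|),\qquad\text{where }\varrho(s)=s\min\{2,s/L\}.
\]
Since the sizes have finite mean, $\av{\varrho(\xi_1)}\to0$ as $L\to\infty$. For proper $x$ put
\[
{\cal E}(x)=\iint\psi'(y'-y)\big(D_x(y)-D_x(y')\big)\mu_x(dy)\mu_x(dy').
\]
The integrand is non-negative. We claim that there is $c_\ep>0$ such that, for all large $L$,
\begin{equation}\label{diss}
\hat x\notin\ck(\ep,L)\quad\Longrightarrow\quad{\cal E}(x)\ge c_\ep.
\end{equation}

Such an $x$ has $Q_x(1-\ep)-Q_x(\ep)\ge L$. Take a class with $k<d$. Let $U_0$ be the $k$-th smallest of $\xi_2,\dots,\xi_d$, and put $\Psi(z)=\E\min\{\xi_1,(z+U_0)^+\}$. Let $y\le Q_x(\ep/2)$ and $y'\ge Q_x(1-\ep/2)$. Compare the jumps from $y$ and from $y'$, using the same sizes and the same partner locations $Q_x(p_2),\dots,Q_x(p_d)$, where the $p_i$ are independent and uniform. The jump from $y$ is never the smaller one.

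If all $p_i$ lie in $(\ep/2,\ep)$, then $y+U_0\le U\le y'-L+U_0$, so the mean difference of the jumps is at least $\Psi(0)-\Psi(-L)$. If all $p_i$ lie in $(1-\ep,1-\ep/2)$, it is likewise at least $\Psi(L)-\Psi(0)$. Thus
\[
D_x(y)-D_x(y')\ge\sigma_jd_j(\ep/2)^{d_j-1}\big(\Psi(L)-\Psi(-L)\big).
\]
The last factor tends to $\E\xi_1>0$. These pairs $(y,y')$ have mass at least $\ep^2/4$, and $\psi'(y'-y)=1$ on them. This proves \eqref{diss}.

(i) Let $\mu=\mu_\phi$, and let $g$ be a convex function with $g'(y)=\int\psi'(y-y')\mu(dy')$. Then $\int g'd\mu=0$, and $g'(A)\le0\le g'(B)$ at finite boundaries. Multiply \eqref{ode} by $g'$, integrate, and use \eqref{flux}:
\begin{align*}
0\le v\int_A^Bg'f\,dw&=\int\av{g(\min\{y+J,B\})-g(y)}\mu(dy)\\
&\le\int g'D_\phi\,d\mu+\av{\varrho(\xi_1)}=-\tfrac12{\cal E}(\phi)+\av{\varrho(\xi_1)}.
\end{align*}
The first inequality holds because the integral omits only the atom of $\mu$ at $A$. For large $L$ we get ${\cal E}(\phi)<c_\ep$, and \eqref{diss} applies.

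(ii) Let $V=n^{-2}\sum_{i,l}\psi(W_i-W_l)$. Boundaries can only shrink the distances $|W_i-W_l|$, so they do not increase $V$. Also $\varrho(|J_i-J_l|)\le\varrho(J_i)+\varrho(J_l)$. Hence the drift of $V$ is at most $-{\cal E}(x^n)+2\av{\varrho(\xi_1)}+O(e_n)$. Since $V\ge0$, the long-run average of $\E\,{\cal E}(x^n(s))$ is at most $2\av{\varrho(\xi_1)}+O(e_n)$. This is below $\ep c_\ep$ for large $L$ and $n$. Now use \eqref{diss}. The stationary bound follows by integrating over the initial state. $\Box$

\subsection{Proof of Lemma~\ref{lem-bar}}\label{sec-bar}

On the frame put $\omega=(\phi G)^{-1/2}$ and $\beta=\omega f+3\bar d\av{\nabla\phi}$. Then $\omega\to\infty$ at each infinite end. The function $\beta$ is integrable, because $\int\omega f\le\pi$ and $\int\av{\nabla\phi}\le u(1)$. If $A=-\infty$, then $\beta=O(G^{1/2})$ at $-\infty$, so $\beta$ decays exponentially there.

By Lemma~\ref{lem-basic} we can choose $\delta,\gamma>0$ small and then $K,R_0$ large so that the following hold.
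\begin{itemize}
\item If $A=-\infty$: $\av{q(1-2\delta)(1-e^{-\gamma\xi_1})/\gamma}\ge v+2\delta$, \ $\phi(-R_0)\ge1-\delta$, \ $e^{-\gamma R_0}\le\gamma$, and $\beta(z)\le\delta e^{\gamma z}$ for $z<-R_0$.
\item If $B=\infty$: $\av{\xi_1\bar q}\le v-2\delta$, \ $\phi(R_0-K)\le\delta$, and $\int_{R_0}^\infty\beta\le\delta$. Here $\bar q=q(2\delta)$ when $\max_i\xi_i\le K$, and $\bar q=1$ otherwise.
\end{itemize}
If $A=-\infty$, let $g_-(z)=e^{\gamma z}\bI\{z<-R_0\}$; otherwise let $g_-=0$. If $B=\infty$, let $\kappa(s)=\av{\bar q\,\bI\{\xi_1>s\}}$ for $s\ge0$, and let $g_+$ solve the renewal equation
\[
(v-\delta)g_+=\kappa*g_++\beta\,\bI_{[R_0,\infty)};
\]
otherwise let $g_+=0$. Since $\int\kappa\le v-2\delta$, the Neumann series gives a solution $g_+\ge0$ supported on $[R_0,\infty)$, with $\int g_+\le1$. It is locally bounded and right-continuous, because $\kappa*g_+$ is bounded and continuous. Define
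\[
\chi(z)=2+\int_{-\infty}^z(g_--g_+)\in[1,3].
\]

Let $3\ep\le\delta$ and $|c-v|\le\delta$, and write $\Phi=\Phi^\pm$. We have $|q[\Phi]-q[\phi]|\le3\bar d\ep$. By \eqref{ode} and \eqref{id}, the left side of \eqref{bar} is at least
\begin{equation}\label{resid}
\pm(c-v)f+\ep\big(\Lambda-3\bar d\av{\nabla\phi}\big),\qquad
\Lambda(z)=c\,(g_+-g_-)(z)+\av{q[\Phi](z)\int_{z-\xi_1}^z(g_--g_+)}.
\end{equation}
We bound $\Lambda$ on three parts of the frame.
\begin{itemize}
\item For $z<-R_0$ we have $q[\Phi]\ge q(1-2\delta)$, so $\Lambda\ge(v+2\delta-c)e^{\gamma z}\ge\beta$.
\item For $z\ge R_0$ we have $q[\Phi]\le\bar q$, so $\Lambda\ge cg_+-\kappa*g_+\ge\beta$.
\item For $-R_0\le z<R_0$ we have $\Lambda\ge0$.
\end{itemize}
On the first two parts, \eqref{resid} is at least $(\pm(c-v)+\ep\omega)f$. On the third it is at least $\pm(c-v)f-3\bar d\alpha\ep$, and there $f\ge f_0>0$. Take $C=3\bar d\alpha/f_0$, and take $R\ge R_0$ such that $\omega\ge M$ for $|z|>R$. $\Box$

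\subsection{Existence of a free wave}

We follow the outline of \cite[Theorem 7.2]{St25}. First, a finite frame has exactly one ML-FP for each $v$. This is known \cite[Lemma 5.16]{St25}, and here is a short proof. Existence follows from (C1), applied to the ML started with all mass at $A$. Given two ML-FPs, let $a\ge0$ be least with $\tilde\phi(\cdot+a)\le\phi$. If $a>0$, the two sides agree at some point of $[A,B-a]$, since otherwise $a$ could be lowered. Lemma~\ref{lem-touch} then gives $\phi(B-a)=\tilde\phi(B)=0$, contrary to Lemma~\ref{lem-basic}. So $\tilde\phi\le\phi$, and equality follows by symmetry. By (C2), the ML-FP is continuous in $v$.

Take the frame $[-N,N]$ with $N\ge s_0$. Then $v\phi(-N)=\int_{-N}^Nh[\phi]\le u(1)$, so $\phi(0)\ge1/2$ implies $v\le2u(1)$. If $\phi(0)\le1/2$, let $m=m(\phi)\le0$. By \eqref{low},
\[
v\ge c_02^{-\bar d}\int_{-N}^{m+s_0}\big(G(w)-G(w-s_0)\big)dw=c_02^{-\bar d}\int_m^{m+s_0}G\ge c_0s_02^{-\bar d-1}.
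\]
By continuity, some $v$ between these two bounds gives $\phi(0)=1/2$. As $N\to\infty$, these ML-FPs are tight by Lemma~\ref{lem-tight}(i). By (C2) there is a proper free ML-FP $\phi_*$ with $\phi_*(0)=1/2$. Call its speed $v_*$. Lemma~\ref{lem-basic} gives $u(0)<v_*<u(1)$.

\subsection{Proof of Theorems~\ref{thm-attr}(i) and \ref{thm-fp}(i)}

Use the barriers of $\phi_*$ with $M=4C$. Say that $(a,b)$ {\em brackets} a state $x$ if
\[
\Phi^-(w-b)\le x(w)\le\Phi^+(w-a)\quad\text{for all }w\in\Gamma,
\]
and call $a-b$ the {\em gap}. By Lemma~\ref{lem-comp}, if $(a,b)$ brackets $x(0)$, then $x(t)$ is bracketed by
\[
a(t)=a+(v_*+C\ep)t,\qquad b(t)=b+(v_*-C\ep)t.
\]

\begin{lem}\label{lem-squeeze}
For each $\eta>0$ the following holds for all small $\ep$, uniformly over free MLs. If $x(0)$ has a bracket with gap $a-b\ge\eta$, then $x(2)$ has a bracket with gap $a-b-C\ep$.
\end{lem}

{\em Proof.} For $t\in[1,2]$ let $\tilde a(t)=a(1)+(v_*-4C\ep)(t-1)$. Suppose that $x(t,w)\le\Phi^+(w-\tilde a(t))$ for all $t\in[1,2]$ and $w\in\Gamma$ with $|w-\tilde a(t)|\le R$. By Lemmas~\ref{lem-comp} and \ref{lem-bar}, the inequality then holds for all $w\in\Gamma$. So $(\tilde a(2),b(2))$ brackets $x(2)$, with gap $a-b-C\ep$. The same reasoning applies to the lower barrier, with $\tilde b(t)=b(1)+(v_*+4C\ep)(t-1)$.

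It remains to show that the two suppositions cannot both fail. Assume they do. Below, all constants, including those in $O(\ep)$, are independent of $\ep,a,b$ and $x$.

Let $\Delta(t,w)=\Phi^+(w-a(t))-x(t,w)$, which is non-negative on $\Gamma$. The first failure gives $t_0\in[1,2]$ and $w_0\in\Gamma$ with
\[
\Delta(t_0,w_0)=O(\ep),\qquad|w_0-a|\le R':=R+2v_*+1.
\]
For $z\le R'$ and small $\ep$ we have $q[\Phi^\pm](z)\ge c_1:=(\phi_*(R')/2)^{\bar d}$. By \eqref{bar} and \eqref{id}, for $w\in\Gamma$ with $w\le w_0$,
\[
\partial_t\Delta(t,w)\ge-\alpha\Delta(t,w)+c_1\av{\Delta(t,w-\xi_1)}.
\]
Let $S_r$ be a sum of $r$ independent variables with law $\alpha^{-1}\av{\bI\{\xi_1\in\cdot\}}$. Let $Z=S_N$, where $N$ is an independent Poisson variable with mean $c_1\alpha$. Integrating and iterating the inequality gives
\[
\Delta(t_0,w_0)\ge e^{-\alpha t_0}\sum_{r\ge0}\frac{(c_1\alpha t_0)^r}{r!}\,\E\Delta(0,w_0-S_r)\ge e^{-2\alpha}\,\E\Delta(0,w_0-Z).
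\]
The difference $x(t,w)-\Phi^-(w-b(t))$ satisfies the same differential inequality, again by \eqref{id}. So the second failure gives $w_1\in\Gamma$ with $|w_1-b|\le R'$, and altogether
\begin{equation}\label{near}
\begin{split}
\E\big[\phi_*(w_0-Z-a)-x(0,w_0-Z)\big]^+&=O(\ep),\\
\E\big[x(0,w_1-Z)-\phi_*(w_1-Z-b)\big]^+&=O(\ep).
\end{split}
\end{equation}

The support of $Z$ is the closed semigroup generated by the sizes. It contains all large multiples of $\ell$ in the lattice case, and it is asymptotically dense at $\infty$ in the non-lattice case \cite[Section V.4a]{Fel}. Put $\theta=0$ in the first case and $\theta=\eta/8$ in the second. There are then $z_0$ and $p>0$ such that
\[
\pr\{|Z-z|\le\theta\}\ge p\quad\text{for all }z\in\Gamma\cap[z_0,\,z_0+2R'+2\ell+\eta].
\]
Let $w'$ be the largest point of $\Gamma$ not exceeding $b-R'-z_0$. Let $w$ be the largest point of $\Gamma$ not exceeding $w'+a-b-\eta/2$. Both $w_0-w$ and $w_1-w'$ lie in the range just displayed. By \eqref{near}, there are points $y$ and $y'$, within $\theta$ of $w$ and $w'$ respectively, such that
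\[
\phi_*(y-a)\le x(0,y)+O(\ep),\qquad x(0,y')\le\phi_*(y'-b)+O(\ep).
\]
By construction $y'\le y$, so $\phi_*(y-a)\le\phi_*(y'-b)+O(\ep)$. But $y-a\le y'-b-\eta/4$, and both numbers lie in a fixed bounded interval. On that interval $-\phi_*'$ is bounded away from $0$. This is a contradiction for small $\ep$. $\Box$

A state in $\ck(\ep,L)$ has a bracket with gap $2L+B_\ep-A_\ep$. In two units of time the gap falls by $C\ep$ if it is at least $\eta$, and grows by at most $4C\ep$ otherwise. So after a time depending only on $\ep$ and $L$, there is always a bracket with gap at most $\eta+8C\ep$. Then, on $\Gamma$,
\[
|x(t,w)-\phi_*(w-a)|\le\|\phi_*'\|(\eta+8C\ep)+3\ep.
\]
This proves Theorem~\ref{thm-attr}(i).

Let $\tilde\phi$ be a proper free ML-FP with speed $\tilde v$. Corollary~\ref{cor-conf}(i), applied to the ML $\tilde\phi(w-\tilde vt)$, gives $|\tilde v-v_*|\le C\ep$ for all small $\ep$. So $\tilde v=v_*$. Theorem~\ref{thm-attr}(i), along times with $v_*t\in\Gamma$, gives $\tilde\phi=\phi_*(\cdot-a)$ on $\Gamma$ for some $a$. The ML equation restricted to $\Gamma$ has a unique solution. Hence $\tilde\phi(w-v_*t)=\phi_*(w-a-v_*t)$ for all $w\in\Gamma$ and $t\ge0$, that is, $\tilde\phi=\phi_*(\cdot-a)$. $\Box$

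\subsection{Proof of Theorems~\ref{thm-fp}(ii),(iii) and \ref{thm-attr}(ii)}

\begin{lem}\label{lem-slide}
Let $\phi$ and $\tilde\phi$ be proper ML-FPs with speeds $v$ and $\tilde v$.

(i) Let $\phi$ be left-regulated, let $\tilde\phi$ be left-regulated or free, and let $\tilde v\ge v$. Then $\tilde\phi$ is left-regulated and $\tilde\phi\le\phi$.

(ii) Let $\phi$ be right-regulated, let $\tilde\phi$ be right-regulated or free, and let $\tilde v\le v$. Then $\tilde\phi$ is right-regulated and $\tilde\phi\ge\phi$.
\end{lem}

{\em Proof.} Use the barriers of $\phi$ with $M=1$, and write $\tilde f=-\tilde\phi'$.

(i) Let $\tilde A\in\{0,-\infty\}$ be the left boundary of $\tilde\phi$. Let $a_\ep$ be the least $a\ge\tilde A$ with $\tilde\phi(\cdot+a)\le\Phi^+$. These numbers are bounded below, because $\tilde\phi(a_\ep)\le\phi(0)+3\ep$.

Suppose $a_\ep>\tilde A$. Since $\Phi^+\ge\ep$, while $\tilde\phi$ is Lipschitz on its frame and vanishes at $\infty$, the two functions touch at some $z_\ep\ge0$. There $-(\Phi^+)'\le\tilde f$, and $h[\tilde\phi]\le h[\Phi^+]$ by \eqref{id}, where $\tilde f$ and $h[\tilde\phi]$ are evaluated at $z_\ep+a_\ep$. If $z_\ep>R$, then \eqref{bar} gives $\tilde v\tilde f\le(v-\ep)\tilde f$, which is false. So $z_\ep\le R$. Then $\tilde\phi(a_\ep)\ge\phi(R)$, which bounds $a_\ep$ from above.

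Let $a$ be a limit point of $a_\ep$ as $\ep\to0$. Then $\Delta=\phi-\tilde\phi(\cdot+a)\ge0$. If $a=\tilde A$, we are done. Otherwise $\Delta$ has a zero in $[0,R]$ and is positive on $(\tilde A-a,0)$. Its first non-negative zero contradicts Lemma~\ref{lem-touch}.

(ii) Let $b_\ep$ be the largest $b$ with $\tilde\phi(\cdot+b)\ge\Phi^-$. The difference is at least $\ep/2$ near $\pm\infty$, so the two functions touch at some $z_\ep$, and $z_\ep<0$. If $z_\ep<-R$, then $z_\ep+b_\ep$ is inside the frame of $\tilde\phi$ for small $\ep$. There
\[
(v+\ep)\tilde f\le-(v+\ep)(\Phi^-)'\le h[\Phi^-]\le h[\tilde\phi]=\tilde v\tilde f,
\]
which is false. So $z_\ep\ge-R$. The inequalities $\tilde\phi(b_\ep)\le\phi(-R)$ and $\tilde\phi(b_\ep-1)\ge\phi(-1)-3\ep$ show that $b_\ep$ is bounded.

For a limit point $b$ we get $\tilde\phi(\cdot+b)\ge\phi$, with equality somewhere in $[-R,0]$. If $\tilde\phi(b)>0$, Lemma~\ref{lem-touch} would give $\tilde\phi(b)=\phi(0)=0$. So $\tilde\phi(b)=0$. Thus $\tilde\phi$ is right-regulated, $b\ge0$, and $\tilde\phi\ge\phi$. $\Box$

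Taking $\tilde\phi=\phi_*$ shows that there is no proper left-regulated ML-FP for $v\le v_*$, and no proper right-regulated one for $v\ge v_*$. Taking both functions regulated gives uniqueness, and shows that the ML-FP is non-increasing in $v$.

For existence, let $v>v_*$, and start the left-regulated ML with all mass at the boundary. Its anchored version increases to an ML-FP $\phi_v$ by (C1). Corollary~\ref{cor-conf}(ii), with the barriers of $\phi_*$, gives $\phi_v(\infty)\le3\ep$ for all small $\ep$. So $\phi_v$ is proper. For $v<v_*$, the right-regulated ML started at the boundary decreases to an ML-FP, which is proper by Corollary~\ref{cor-conf}(iii). In both cases the convergence is uniform, since the limit is proper and continuous on its frame. Continuity in $v$ follows from monotonicity in $v$, (C2) and uniqueness.

Suppose $v_*<v<\tilde v$ and $\phi_v(0)=\phi_{\tilde v}(0)$. The flux at $0$ depends only on the load, so \eqref{ode} gives $\phi_{\tilde v}>\phi_v$ just to the right of $0$. This contradicts monotonicity in $v$. Thus the load is strictly decreasing. It tends to $0$ as $v\to\infty$, because $v\phi_v(0)\le u(1)$.

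As $v\to v_*$, the states $\hat\phi_v$ are tight by Lemma~\ref{lem-tight}(i). If the medians stayed bounded along a sequence, (C2) would give a proper regulated ML-FP with speed $v_*$, which does not exist. So $|m(\phi_v)|\to\infty$, and (C2) gives $\hat\phi_v\to\phi_*$. The convergence is uniform because $\phi_*$ is continuous. In particular, the load tends to $1$ as $v\downarrow v_*$. This completes Theorem~\ref{thm-fp}.

For Theorem~\ref{thm-attr}(ii) in the left-regulated system, choose $v'\in(v_*,v)$ with $\|\phi_{v'}-\phi_v\|\le\eta/2$. Corollary~\ref{cor-conf}(ii), with the barriers of $\phi_{v'}$ and small $\ep$, gives $X(t)\le\phi_{v'}+3\ep$ for $t\ge L/(v-c^+)$. From below, $X(t)$ dominates the ML started at the boundary, which converges uniformly to $\phi_v$. For the right-regulated system take $v'\in(v,v_*)$, use Corollary~\ref{cor-conf}(iii), and reverse the inequalities. $\Box$

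\subsection{Proof of Theorem~\ref{thm-reg}}

Fix a small $\ep$, take $L$ from Lemma~\ref{lem-tight}, and call a state {\em good} if $\hat x\in\ck(\ep,L)$. Let $I$ be a uniformly chosen particle, and let $Y_T=(W_I(T)-W_I(0))/T$. For regulated systems we use anchored locations. Then $|Y_T|$ is at most $v$ plus $1/T$ times the total size placed on $I$ during $[0,T]$. So $Y_T$ is uniformly integrable over $T\ge1$, $n$ and initial states. Below, $o_\ep(1)$ denotes a bound that depends only on $\ep$ and tends to $0$ with it.

{\em Velocity.} Start the free system in a good state. By Corollary~\ref{cor-conf}(i) and Lemma~\ref{lem-approx}, if first $T$ and then $n$ are large, then
\[
\pr\{|Y_T-v_*|>2C\ep\}\le11\ep.
\]
Hence $|\E Y_T-v_*|\le o_\ep(1)$ from good states. From all other states this difference is bounded by a constant. Average over starting times in $[0,t]$ and let $t\to\infty$. Lemmas~\ref{lem-vn} and \ref{lem-tight}(ii) give $|v_n-v_*|\le o_\ep(1)$ for large $n$. This proves (i).

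{\em Stability.} Consider the left-regulated system with $v>v_n$, and let $V=\max_iW_i$. If $V(0)\ge vT$, compare with the system started with all particles at $V(0)$. That system does not meet the boundary before time $T$, so $V(T)\le V(0)+M^+(T)-vT$. The expected increment is negative for large $T$. Bounded sets are small, because the system empties if no jobs arrive for long enough. Foster's criterion applies.

Consider the right-regulated system with $v<v_n$, and let $V=-\min_iW_i$. The same comparison gives
\[
V(T)\le V(0)+vT-M^-(T)\,\bI\{M^+(T)\le V(0)\}.
\]
The expected increment is negative when $T$ and then $V(0)$ are large. To see that bounded sets are small, work in unanchored coordinates during a time interval $[0,\tau]$ with $v\tau\le s_0$. Call a {\em round} a sequence of $n$ jobs with $\xi_{(k)}\ge s_0$, in which each particle in turn receives the largest component. A round raises $\min_iW_i$ by at least $s_0$, or else brings it to $[0,\infty)$. After a bounded number of rounds, $\min_iW_i\ge0$. In the next round $W^*$ is always at or beyond the boundary, so cancellation has no effect, and each particle in turn lands on the boundary. The resulting state depends only on the jobs and their arrival times. This event has positive probability.

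The free system bounds the left-regulated one from below and the right-regulated one from above. So the former is unstable for $v<v_n$ and the latter for $v>v_n$. Together with (i), this gives all the stability claims.

{\em Convergence.} Take the stationary left-regulated system with $v>v_*$. Put $\theta=(v-v_*)/2$ and $m=m(X^n(0))\ge0$, and let $C\ep<\theta$. If $X^n(0)$ is good, apply Corollary~\ref{cor-conf}(ii) with the barriers of $\phi_*$, and with $m+L$ in place of $L$. The ML started from $X^n(0)$ has $X(T,w)\le4\ep$ at $w=L'+(m+L-\theta T)^+$, where $L'$ depends only on $\ep$. Also, at most a fraction $\ep$ of the particles start below $m-L$. By Lemmas~\ref{lem-approx} and \ref{lem-tight}(ii), for fixed $T$ and large $n$,
\[
Y_T\le(L'+2L)/T-\min\{m/T,\theta\}
\]
outside an event of probability $7\ep$. Now $\E Y_T=0$, because $W_I(T)$ and $W_I(0)$ have the same law and an integrable difference. Therefore
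\[
\theta\,\pr\{m>\theta T\}\le o_\ep(1)+(L'+2L)/T.
\]
For the right-regulated system, Corollary~\ref{cor-conf}(iii) gives the same bounds for $-Y_T$ and $|m|$, with $\theta=(v_*-v)/2$.

Combine this with Lemma~\ref{lem-tight}(ii). For each $\ep'>0$ there is $L''$ such that $X^n(\infty)\in\ck(\ep',L'')$ with probability at least $1-\ep'$, for all large $n$. Run the stationary process for the time $T$ given by Theorem~\ref{thm-attr}(ii), and apply Lemma~\ref{lem-approx}. We obtain $\|X^n(\infty)-\phi_v\|\le2\eta$ with probability at least $1-2\ep'$. Both $\eta$ and $\ep'$ can be made arbitrarily small. $\Box$

\subsection{Proof of Theorem~\ref{thm-free}}

Stability is Theorem~\ref{thm-app}. In the lattice case, the configurations whose differences all lie in $\Gamma$ form an absorbing set. This set therefore carries the stationary law. Start the stationary process with median $0$. Lemma~\ref{lem-tight}(ii), Theorem~\ref{thm-attr}(i) and Lemma~\ref{lem-approx} give
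\begin{equation}\label{orbit}
\inf_a\sup_{w\in\Gamma}|\hat x^n(\infty,w)-\phi_*(w-a)|\to0\quad\text{in probability.}
\end{equation}

(i) Since $\phi_*$ is Lipschitz and strictly decreasing, \eqref{orbit} gives $\|\hat x^n(\infty)-\phi_*\|\to0$.

Now assume finite second moments. Let $V=n^{-2}\sum_{i,l}\big((|W_i-W_l|-L)^+\big)^2$. By Taylor's formula and Lemma~\ref{lem-order}, the drift of $V$ is at most $-{\cal P}+{\cal R}$, where
\[
{\cal P}=\frac2{n^2}\sum_{i,l}(|W_i-W_l|-L)^+\,|D_i^n-D_l^n|,\qquad
{\cal R}=\frac{C'}{n^2}\sum_{i,l}\av{\xi_1^2\,\bI\{|W_i-W_l|+\xi_1>L\}}
\]
and $C'$ is a constant. Averaging over time gives $\E{\cal P}\le\E{\cal R}$ in steady state. By the convergence just proved, $\limsup_n\E{\cal R}\to0$ as $L\to\infty$.

Choose a bounded interval on which $D_{\phi_*}$ stays away from both $u(0)$ and $u(1)$, and let $m$ be the median of the configuration. With probability tending to $1$, a fixed positive fraction of the particles $l$ have $W_l-m$ in this interval. For these $l$, and for large $L$, the quantity $|D_i^n-D_l^n|$ is bounded away from $0$ whenever $|W_i-m|>L$. On this event
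\[
{\cal P}\ge c\,n^{-1}\sum_i(|W_i-m|-2L)^+,
\]
with $c>0$ independent of $n$ and $L$. So this average tends to $0$ in probability as $n\to\infty$ and then $L\to\infty$. It follows that $\phi_*$ has a finite mean, and that the mean of $\hat x^n(\infty)$ converges to it in probability.

(ii) Let $\Theta_n(t)$ be the least minimizer of $\|\hat x^n(t)-\phi^\theta\|$ over $\theta\in[0,\ell]$. We have $\hat x^n(t,0)\le1/2<\hat x^n(t,-\ell)$, so \eqref{orbit} shows that the minimum tends to $0$ in probability. The ML started from $\phi^\theta$ is $\phi^{\theta-v_*t}$. By Lemma~\ref{lem-approx}, for each fixed $t$,
\[
\Theta_n(t)-\Theta_n(0)+v_*t\to0\pmod\ell\quad\text{in probability.}
\]
By stationarity, every limit law of $\Theta_n(0)$ modulo $\ell$ is invariant under all rotations, and hence is uniform. Finally, the states $\phi^\theta$ with $0<\theta<\ell$ have different sets of values, so no two are translates of each other. $\Box$

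\subsection{Proof of Proposition~\ref{prop-inf}}

Let $y(w)=\E x(w-\xi)$ with $\xi$ unit exponential. Here
\[
h[x](w)=y(w)-x(w)+x(w)\,\E[x(w-\zeta)-x(w)].
\]
Set $x=1$ on $(-\infty,0)$ and $x(0)=\rho$, and solve $-vx'=h[x]$ by Picard iteration while $x>0$. We have $y'=x-y$. The ratio $r=y/x$ satisfies $r(0)\le2$ and $h[x]\le rx$. Therefore
\[
r'\le1-r+r^2/v\le(1-r/2)^2.
\]
So $r\le2$ and $-x'\le x/2$, and $x$ stays positive. If $x(\infty)=p\in(0,1)$, then $v\ge\int_0^\infty h[x]\ge p(1-p)\E\zeta=\infty$. Hence $x$ is proper.

Now let $\rho\uparrow1$, and translate each solution so that $x(0)=1/2$. Let $G=1-x$. The left boundary tends to $-\infty$, because $G'\le\alpha G/v$. For $w\le0$, integrating the equation gives
\[
vG(w)\ge\tfrac12\,\E\min\{\zeta,K\}\,G(w-K).
\]
For large $K$, this is an exponential bound on the left tail, uniform in $\rho$. A subsequential limit therefore solves \eqref{ode} on $\R$, with $x(-\infty)=1$ and $x(0)=1/2$. As before, $x(\infty)>0$ is impossible. $\Box$

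\section{Discussion}\label{sec-disc}

The proofs give no rate for $v_n\to v_*$ or for SSAI. It would be interesting to know when $v_n-v_*=O(1/n)$. At $v=v_*$ exactly, the stability of the regulated $n$-particle systems depends on the sign of $v_n-v_*$, which we do not determine. We also do not obtain a formula for $v_*$. It is characterized as the only speed at which \eqref{ode} has a proper solution on the whole line.

\appendix
\section{Free system positive recurrence}\label{app}

\begin{thm}\label{thm-app}
For all large $n$, the free system modulo translations is stable.
\end{thm}

This is \cite[Theorem A.1]{St25} without its Assumptions 3.3 and 6.2. The proof uses Theorem~\ref{thm-reg}(i), which did not rely on it. We apply Foster's criterion to the range $V=\max_iW_i-\min_iW_i$.

{\em Drift.} For $0<s<n$, let $v^{\rm f}_s$ be the velocity of a front group of $s$ particles when the others are at $-\infty$. Let $v^{\rm b}_s$ be the velocity of a back group of $n-s$ particles when the others are at $\infty$. Both exist by Lemma~\ref{lem-vn}, and $v^{\rm f}_s\le v_n\le v^{\rm b}_s$. We claim that $v^{\rm f}_s<v^{\rm b}_s$ for large $n$.

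If $s<\bar d$, all partners of a front particle are at $-\infty$ with probability $1-O(1/n)$. So $v^{\rm f}_s\le u(0)+O(e_n)<v_n$. Similarly, if $n-s<\bar d$, then $v^{\rm b}_s\ge u(1)-O(e_n)>v_n$.

Otherwise, let $i$ be the leftmost back particle and $l$ the rightmost front particle. Use the pairing of Lemma~\ref{lem-order} for a class with $k<d$, and the notation of Section~\ref{sec-tight}. Jobs whose other particles are all in the back group contribute at least $\Psi(0)$ on average to the difference of the jumps. Jobs whose other particles are all in the front group contribute at least $\E\xi_1-\Psi(0)$. Thus $D_i^n-D_l^n$ is bounded below by a positive constant that depends only on $n$. All other back--front pairs have a non-negative difference. Averaging over the pairs and over time proves the claim.

If $V(0)>nK$, two consecutive particles are more than $K$ apart. Let $Y$ be the total size arriving in $[0,T]$. On $\{Y\le K\}$, the two groups evolve as if they were infinitely far apart. Hence, for the corresponding $s$,
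\[
\E V(T)-V(0)\le(v^{\rm f}_s-v^{\rm b}_s)T+o(T)+2\,\E[Y;\,Y>K].
\]
This is negative when $T$ and then $K$ are large. From any state, the increment of $V$ is at most $Y$.

{\em Small sets.} Let $n\ge2\bar d^2+2\bar d$, and let the initial range be at most a given constant. We describe a finite sequence of jobs, of positive probability, after which the configuration modulo translations does not depend on the initial state. This shows that the sublevel sets of $V$ are small. All sizes used are bounded by a constant. So all distances remain bounded, and each number of repetitions below can be fixed in advance. We use two moves.

{\em Push.} Any set of at least $\bar d$ particles can be moved ahead of all the others without touching them. To do so, repeat rounds, as in the proof of Theorem~\ref{thm-reg}, inside the set.

{\em Copy.} Fix a class with $k<d$. For some $s>0$, with positive probability, either $\xi_{(k)}\ge s$ (Case 1), or $\xi_{(k)}=0$ and $\xi_{(d)}\ge s$ (Case 2). Fix one case that occurs. Take particles $i_1,\dots,i_d$ with $W_{i_r}\le W_{i_k}$ for $r<k$ and $W_{i_r}\ge W_{i_k}$ for $k<r<d$. The {\em target} $i_d$ must satisfy $W_{i_d}\ge W_{i_k}$ in Case 1, and $W_{i_d}\le W_{i_k}$ in Case 2. Repeatedly give these particles jobs of the chosen kind, with sizes non-decreasing along the list.

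In Case 1, particles $i_1,\dots,i_k$ advance by their own sizes. Each other particle moves up to the new location of $i_k$ if it would otherwise be behind it. In Case 2, only the target moves, and it goes to $\min\{W_{i_d}+\xi_{(d)},W_{i_k}\}$. In both cases the required ordering persists, and after a bounded number of jobs $W_{i_d}=W_{i_k}$.

At a moment specified below we record the location of particle $1$. After that, call a particle {\em clean} if its location minus the recorded one is a function of the job sizes only. A copy with $i_k$ clean makes the target clean and keeps clean particles clean. A push of a clean set keeps it clean.

Fix disjoint sets $H_-$ and $H_+$ of $\bar d$ particles each, not containing particle $1$. We first clean every particle $l\ne1$ outside these sets. Each copy has target $l$ and $i_k=1$, with $i_1,\dots,i_{k-1}\in H_-$ and $i_{k+1},\dots,i_{d-1}\in H_+$.
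\begin{itemize}
\item In Case 1, push the complement of $H_-$ and record the location of particle $1$. Then, for each $l$, push $H_+\cup\{l\}$ and copy. The set $H_-$ stays behind particle $1$ throughout.
\item In Case 2, push $H_+\cup\{1\}$ and record the location of particle $1$. Then push $H_+$, and copy each $l$.
\end{itemize}
Finally, push $H_-\cup H_+$ in Case 1, or its complement in Case 2. Copy each of the $2\bar d$ particles of $H_-\cup H_+$ using its own set of $d-1$ clean particles, listed in order of location. There are enough clean particles for these sets to be disjoint, and their order does not depend on the initial state. All particles are now clean. $\Box$

\end{document}
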